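\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tel}{tel}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\Cone}{Cone}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{ques}{Question}

\begin{document}

\title{A short proof of locality for complete embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Groman and Varolgunes proved that an equidimensional symplectic embedding $Y\to M$ of geometrically bounded manifolds preserves the relative symplectic cohomology of a compact set, provided that $Y$ is geometrically of finite type and that the set has homologically finite torsion. We give a shorter proof, which needs neither proviso. We arrange that the $i$th continuation maps in $Y$ and in $M$ have the same matrix modulo $T^i$, so that the Floer complexes do not have to be split. The one $C^0$ estimate that this requires is deduced from the monotonicity lemma and Stokes' theorem.
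\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Call a symplectic manifold $(M,\omega)$ \emph{geometrically bounded} when, for some compatible $J$, the metric $g_J=\omega(\cdot,J\cdot)$ is uniformly equivalent to a complete metric of bounded sectional curvature and positive injectivity radius. Hamiltonian Floer theory assigns to a compact subset $K$ of such a manifold its \emph{relative symplectic cohomology} $SH^*_M(K)$, a module over the Novikov ring $\Lambda_{\geq0}$. To an inclusion $K\subset K'$ it assigns a restriction map $SH^*_M(K')\to SH^*_M(K)$ \cite{groman,varolgunes,GV}. A symplectic embedding between geometrically bounded manifolds of equal dimension is called a \emph{complete embedding}. Groman and Varolgunes \cite{GV} studied the following question.

\begin{ques}
Does a complete embedding preserve relative symplectic cohomology and its restriction maps?
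\end{ques}

Their main theorem \cite[Theorem 1.1]{GV} answers yes under two further hypotheses. First, the source $Y$ is \emph{geometrically of finite type}. This means that, besides being geometrically bounded, it has an exhaustion function with $C^1$-bounded Hamiltonian vector field and compact critical set. Second, $K$ has \emph{homologically finite torsion}, meaning that the torsion exponents of $SH^*_Y(K)$ are bounded. The purpose of this paper is to give a simpler proof. As neither hypothesis plays a role in it, we leave both out of the statement.

\begin{theorem}[The Main Theorem]\label{thmMain}
Let $\iota:Y\to M$ be a complete embedding. There are isomorphisms of graded $\Lambda_{\geq0}$-modules
\[
\Theta_\iota:SH^*_Y(K)\to SH^*_M(\iota(K)),
\]
one for each compact $K\subset Y$, which commute with restriction maps.
\end{theorem}

The construction starts from an almost complex structure and an exhaustion function on each manifold. A short additional argument gives the following complement.

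\begin{theorem}\label{thmFunc}
The isomorphisms $\Theta_\iota$ do not depend on these choices. For complete embeddings $\iota':X\to Y$ and $\iota:Y\to M$ we have $\Theta_{\iota\circ\iota'}=\Theta_\iota\circ\Theta_{\iota'}$.
\end{theorem}

We keep the standing conventions of \cite{GV}. Thus $c_1(M)=0$, and gradings come from a trivialization of the canonical bundle of $M$, which is pulled back to $Y$.

\subsection{More details on Theorem \ref{thmMain}}

\subsubsection{On earlier work}
The proof in \cite[\S\S3--6]{GV} works modulo $T^\lambda$, one $\lambda$ at a time. It surrounds $K$ by a wide region on which the Hamiltonian has a small Lipschitz constant, so that crossing the region costs energy at least $\lambda$. The finite type hypothesis is used to clear this region of periodic orbits. The Floer complex then splits into inner and outer summands, and the outer one is killed by raising the Hamiltonian. Finally, the torsion hypothesis and a Mittag-Leffler argument recover $SH^*$ from its truncations. Groman and Varolgunes expected the torsion hypothesis to be removable by a longer chain level argument, and described the finite type hypothesis as essential to their method. We know of no other proof. The later paper \cite{gromanBD} compares the ambient and intrinsic theories of a Liouville domain whose embedding need not extend to a complete one.

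Two ideas are taken from \cite{GV}: the wide region with small Lipschitz constant, and raising the Hamiltonian away from $K$. Our Proposition \ref{propC0} is a version of the estimates of \cite[\S4]{GV}, which build on \cite{groman} and are related to those of Usher \cite{usher} and Hein \cite{hein}. The first step of its proof, monotonicity for the graph over a unit cylinder, is as in \cite{groman}. The rest replaces the inductive subdivision of the cylinder in \cite{GV}, and the energy gap imported there from \cite{groman}, by one differential inequality. For this we extend the classical action of short loops \cite[\S4.4]{MS} to all loops.

From \cite{GV} we use only the definition of the objects in Theorem \ref{thmMain}. That paper also treats the product and the BV operator on the truncated invariants. These are not part of its main theorem, and we do not discuss them.

\subsubsection{Idea of the proof}
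Suppose that a homotopy raises the Hamiltonian by $\lambda$ outside a compact set $U\subset Y$. A continuation solution of energy less than $\lambda$ must then meet $U$, and the $C^0$ estimate keeps it in a larger compact subset of $Y$. If the Floer data on $Y$ and $M$ agree on that subset, the two continuation maps have \emph{the same matrix} modulo $T^\lambda$.

The two Floer complexes may still differ, and there may be periodic orbits everywhere. This does no harm, because a direct limit sees only the images of its maps. So no splitting is needed, and no finite type hypothesis. Moreover, we can let the $i$th homotopy raise the Hamiltonian by $i$. One pair of acceleration data then serves for all $\lambda$ at once, at the chain level, and torsion never enters.

\subsection{Structure of the paper}
Section \ref{secOverview} recalls the definitions and the standard facts behind them. Section \ref{secC0} proves the $C^0$ estimate, and Section \ref{secCore} contains the algebra. The two theorems are proved in Section \ref{secProof}.

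\section{Overview of relative symplectic cohomology}\label{secOverview}

In this section $W$ is any geometrically bounded symplectic manifold.

\subsection{Floer data}\label{ssData}
Let $S^1=\bR/\bZ$. A \emph{Floer datum} is a Hamiltonian $H$ and a compatible almost complex structure $J$ on $W$, both depending on $(s,t)\in\bR\times S^1$ and independent of $s$ near each end, with $\partial_sH\geq0$. Those used for differentials do not depend on $s$ and are called \emph{stationary}. The others are called \emph{homotopies}. We write $dH$ for the differential along $W$ and define $X_H$ by $\omega(X_H,\cdot)=dH$. A solution of Floer's equation $\partial_su+J(\partial_tu-X_H)=0$ satisfies
\begin{equation}\label{eqDensity}
|\partial_su|^2=\omega(\partial_su,\partial_tu)+dH(\partial_su),
\end{equation}
where the norm is that of $g_J$. Its geometric and topological energies are
\begin{equation}\label{eqEnergy}
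E_{geo}(u)=\iint|\partial_su|^2\,ds\,dt,\qquad E_{top}(u)=E_{geo}(u)+\iint(\partial_sH)(u)\,ds\,dt.
\end{equation}

By assumption there are a compatible $J_W$, a complete metric $g$ and a constant $A\geq1$ such that $|\Sec_g|\leq A$, $\inj_g\geq1/A$, and the norms of $g$ and $g_{J_W}$ agree up to a factor $A$. Let $\epsilon>0$ be sufficiently small in terms of $A$. Smoothing and rescaling a distance function gives a proper smooth function $h_W:W\to[0,\infty)$ with $|dh_W|_g\leq\epsilon$. We call these choices a \emph{background} on $W$. Nothing is assumed about the critical points or the second derivatives of $h_W$.

Fix also a small tolerance $\epsilon'\in(0,\epsilon]$. We say that $J$ is \emph{close} to $J_W$ at a point if their distance in the symmetric space of compatible complex structures on the tangent space is less than $\epsilon'$. This is a convex condition, and it makes the norms of $g_J$ and $g$ agree up to a factor $2A$.

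\begin{definition}\label{dfSlow}
A Floer datum is \emph{slow} on $N\subset W$ if, over $N$, the structure $J$ is close to $J_W$ and $H=h_W+c(s)+\eta_{s,t}$, where $c$ is a function of $s$ alone and
\[
|\eta|<\epsilon',\qquad|d\eta|_g<\epsilon',\qquad\int_\bR\sup_{S^1\times N}|\partial_s\eta|\,ds\leq1.
\]
It is \emph{slow at infinity} if it is slow outside a compact set.
\end{definition}

Floer theory on $W$ is defined for Groman's \emph{dissipative} data, whose moduli spaces have the same compactness properties below each energy level as on a closed manifold. We do not need the definition, only the following standard facts.

\begin{enumerate}
\item[(F1)] Data that are slow at infinity, and families of them, are dissipative. Indeed, $(h_W,J_W)$ is dissipative by \cite[Theorem 6.6]{groman}. Dissipativity is unaffected by changes on a compact set, by adding a function of $s$, and by small perturbations.
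\item[(F2)] A generic Hamiltonian is non-degenerate and has no $1$-periodic orbit in a prescribed countable set of loops. Once the Hamiltonians at the ends are non-degenerate and share no orbit, a generic $J$ makes a stationary datum, a homotopy, or a one-parameter family of homotopies regular, relative to regular data at its ends and boundary \cite{FHS,HS}. Generic means residual in the Whitney topology.
\item[(F3)] Dissipative stationary data with $H_-\leq H_+$ are joined by a dissipative homotopy \cite{groman}. This is used only for Theorem \ref{thmFunc}.
\end{enumerate}

\subsection{The invariant}\label{ssInvariant}
The ring $\Lambda_{\geq0}$ consists of the series $\sum a_jT^{\lambda_j}$ with $a_j\in\bZ$ and $0\leq\lambda_j\to\infty$. We abbreviate $V/T^\lambda V$ to $V/T^\lambda$. The Floer complex $CF^*(H,J)$ is the degreewise completed direct sum of copies of $\Lambda_{\geq0}$ indexed by the $1$-periodic orbits. Hence $CF^*(H,J)/T^\lambda$ is free over $\Lambda_{\geq0}/T^\lambda$ on these orbits. All differentials and maps count rigid solutions with weights $\pm T^{E_{top}(u)}$.

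An \emph{acceleration datum} for a compact set $K$ is a sequence of stationary data $(H_i,J_i)$, $i\geq1$, with a homotopy from each to the next. All are regular and dissipative, with geometrically bounded almost complex structures. One requires that $H_i<0$ on $K$, and that $H_i$ tends pointwise to $0$ on $K$ and to $\infty$ elsewhere. This gives a \emph{ray} of complexes
\[
\cC=\bigl(C_1\xrightarrow{\kappa_1}C_2\xrightarrow{\kappa_2}\cdots\bigr),\qquad C_i=CF^*(H_i,J_i).
\]
Its telescope is $\tel\cC=\bigoplus_i(C_i\oplus qC_i)$, where $\deg q=-1$, with differential $x\mapsto dx$ and $qx\mapsto x-\kappa_ix-q\,dx$ for $x\in C_i$. By definition,
\[
SH^*_W(K)=H^*\bigl(\varprojlim_n\tel\cC/T^n\bigr),
\]
with the limit taken in each degree.

Let $K\subset K'$, and let an acceleration datum for $K'$ satisfy $H_i'\leq H_i$. Choose homotopies from $H'_i$ to $H_i$, and one-parameter families of homotopies joining the two broken homotopies from $H'_i$ to $H_{i+1}$, all regular and dissipative. We call this a \emph{map of acceleration data}. It yields a \emph{map of rays}: chain maps $r_i:C'_i\to C_i$ and maps $k_i:C'_i\to C_{i+1}$ with $dk_i+k_id=\kappa_ir_i-r_{i+1}\kappa'_i$. The formula
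\begin{equation}\label{eqTelMap}
x\mapsto r_ix,\qquad qx\mapsto q\,r_ix+k_ix
\end{equation}
defines a chain map of telescopes, which induces the restriction map. When $K=K'$ it induces the canonical isomorphism by which the results of different choices are identified. See \cite[\S3.3]{varolgunes} and \cite[\S6.2]{GV} for these definitions.

\section{A $C^0$ estimate for slow Floer data}\label{secC0}

From now on we regard $Y$ as an open subset of $M$ and fix a background on each. The two backgrounds need not be related. Write $h=h_Y$ and $Y_a=\{h\leq a\}$, a compact subset of $Y$. In this section slowness, the metric $g$ and the constant $A$ refer to the background of $Y$. The symbol $\lesssim$ denotes inequality up to a factor depending only on $A$.

\begin{proposition}\label{propC0}
There is a constant $C=C(A)>0$ with the following property. Let $W$ be $Y$ or $M$, and let $u:\bR\times S^1\to W$ solve Floer's equation for a datum which is slow on $N=\{a\leq h\leq b\}$. Suppose that $b-a\geq C(E_{geo}(u)+1)$. If the closure of the image of $u$ meets $Y_a$, then it is contained in $\{h<b\}$.
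\end{proposition}

We need two lemmas. The first is classical.

\begin{lemma}[Monotonicity, {\cite[Proposition 4.3.1]{sikorav}}]\label{lmMono}
For each $A'\geq1$ there are $r_0\in(0,1]$ and $\hbar>0$ as follows. Let $B$ be an open ball of radius $r_0$ in a complete Riemannian manifold with $|\Sec|\leq A'$ and $\inj\geq1/A'$. Let $\tilde\omega$ be a symplectic form and $\tilde J$ an almost complex structure on $B$ with $|\tilde\omega|\leq A'$ and $\tilde\omega(\xi,\tilde J\xi)\geq|\xi|^2/A'$. Then a properly embedded $\tilde J$-holomorphic curve in $B$ through the center has $\tilde\omega$-area at least $\hbar$.
\end{lemma}

\begin{lemma}\label{lmBeta}
There are $\delta=\delta(A)\in(0,1]$ and a $1$-form $\beta$ on $Y\times Y$ such that $|\beta|,|d\beta|\lesssim1$ for the product metric, and $d\beta=\pi_1^*\omega-\pi_2^*\omega$ at all $(x,y)$ with $\dist(x,y)\leq\delta$.
\end{lemma}

\begin{proof}
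Take $\delta=1/(10A)$. For $\dist(x,y)<3\delta$ let $\tau\mapsto\Gamma(\tau,x,y)$, $\tau\in[0,1]$, be the shortest geodesic from $y$ to $x$. The map $\Gamma$ is smooth. It satisfies $|d\Gamma|\lesssim1$, since the curvature bound controls a Jacobi field along so short a geodesic by its end values. Thus $\beta_0=\int_0^1(\Gamma^*\omega)(\partial_\tau,\cdot)\,d\tau$ satisfies $|\beta_0|\lesssim1$, and $d\beta_0=\pi_1^*\omega-\pi_2^*\omega$ by the homotopy formula. Multiply $\beta_0$ by a fixed cutoff function of $\dist(x,y)$ which is $1$ on $[0,\delta]$ and $0$ on $[2\delta,\infty)$.
\end{proof}

We require $10A^2\epsilon\leq\delta$. Where a datum is slow we then have
\begin{equation}\label{eqSmallX}
|X_H|=|dH|\leq4A\epsilon\leq1.
\end{equation}

\begin{proof}[Proof of Proposition \ref{propC0}]
Put $E=E_{geo}(u)$. Let $f:W\to[a,b]$ be equal to $a$ on $Y_a$, to $h$ on $N$, and to $b$ elsewhere. It is continuous because $Y_b$ is compact. Set
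\[
F=f\circ u,\qquad m(s)=\int_{S^1}F(s,t)\,dt,\qquad e(s)=\int_{S^1}|\partial_su(s,t)|^2\,dt.
\]
It suffices to show that if $\inf F=a$ and $\sup F=b$, then $b-a\lesssim E+1$.

\medskip\noindent\emph{Step 1: the oscillation of $F$ on a cylinder $Z=[s,s+1]\times S^1$.}
On $\bR\times S^1\times N$ let $\tilde\omega=ds\wedge dt+\omega$. Let $\tilde J$ be the almost complex structure which is $J$ on $TY$ and sends $\partial_s$ to $\partial_t+X_H$. The part of the graph $\tilde u$ of $u$ in this region is $\tilde J$-holomorphic. For $\xi=\xi_1\partial_s+\xi_2\partial_t+v$, inequality \eqref{eqSmallX} gives
\[
\tilde\omega(\xi,\tilde J\xi)=\xi_1^2+\xi_2^2+|v|^2+\omega(v,\xi_1X_H-\xi_2JX_H)\geq\tfrac12(\xi_1^2+\xi_2^2+|v|^2).
\]
So Lemma \ref{lmMono} applies to balls in this region, for the metric $ds^2+dt^2+g$, with $r_0$ and $\hbar$ depending only on $A$.

Suppose the oscillation of $F$ on $Z$ is at least $2k$. Choose $z_1,\dots,z_k\in Z$ with $F(z_j)=\min_ZF+2j-1$. Since $|dh|_g<1$, the balls of radius $r_0$ about the points $\tilde u(z_j)$ are disjoint and lie in $[s-1,s+2]\times S^1\times N$. On their preimages, \eqref{eqDensity} and \eqref{eqSmallX} give $\tilde u^*\tilde\omega\leq2(1+|\partial_su|^2)\,ds\wedge dt$. Hence $k\hbar\leq6+2E$. The oscillation of $F$ on every such $Z$ is therefore at most
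\[
D:=2+(12+4E)/\hbar\lesssim E+1.
\]

\noindent\emph{Step 2: a subcylinder which maps into $N$.}
We may assume $b-a>6D$. By Step 1, $\inf m\leq a+D$ and $\sup m\geq b-D$. So there is a compact interval $I$ which $m$ maps onto $[a+2D,b-2D]$, taking endpoints to the two endpoints. In the unit intervals adjacent to $I$ on the left and on the right, choose $s_0$ and $s_1$ with $e(s_0),e(s_1)\leq E$. By Step 1 again,
\begin{equation}\label{eqSub}
u([s_0,s_1]\times S^1)\subset N,\qquad|m(s_1)-m(s_0)|\geq b-a-6D.
\end{equation}

\noindent\emph{Step 3: the drift of $m$.}
For $s\in[s_0,s_1]$ define
\[
\cA(s)=\int_{S^1}\int_{S^1}\beta_{(u(s,t),u(s,t'))}\bigl(\partial_tu(s,t),0\bigr)\,dt\,dt'.
\]
Stokes' theorem for the maps $(s,t)\mapsto(u(s,t),u(s,t'))$, with $t'$ fixed, gives
\begin{equation}\label{eqAprime}
\cA'(s)=\int_{S^1}\int_{S^1}d\beta\Bigl(\bigl(\partial_su(s,t),\partial_su(s,t')\bigr),\bigl(\partial_tu(s,t),0\bigr)\Bigr)\,dt\,dt'.
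\end{equation}
We claim that
\begin{equation}\label{eqKey}
\Bigl|\cA'(s)+\int_{S^1}dH(\partial_su)\,dt\Bigr|\lesssim e(s).
\end{equation}
Note that $|\partial_tu|\leq|\partial_su|+4A\epsilon$. If $e(s)\leq\epsilon^2$, the loop $u(s,\cdot)$ has $g$-length at most $10A^2\epsilon\leq\delta$. Then \eqref{eqAprime} reads $\cA'(s)=\int\omega(\partial_su,\partial_tu)\,dt$, and the left side of \eqref{eqKey} equals $e(s)$ by \eqref{eqDensity}. If $e(s)>\epsilon^2$, then $\partial_su$, $\partial_tu$ and $dH$ all have $L^2$ norm $\lesssim\sqrt{e(s)}$ along the loop. By Cauchy--Schwarz, both terms on the left of \eqref{eqKey} are then $\lesssim e(s)$ in absolute value. This proves the claim.

Integrate \eqref{eqKey} over $[s_0,s_1]$. Since $|\cA(s_j)|\lesssim\sqrt{e(s_j)}+1\lesssim E+1$, we obtain
\[
\Bigl|\int_{s_0}^{s_1}\int_{S^1}dH(\partial_su)\,dt\,ds\Bigr|\lesssim E+1.
\]
On the other hand, $dH(\partial_su)=\partial_s\bigl[(h+\eta)(u)\bigr]-(\partial_s\eta)(u)$. By Definition \ref{dfSlow}, the last integral thus differs from $m(s_1)-m(s_0)$ by at most $3$. Now \eqref{eqSub} gives $b-a\lesssim E+1$.
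\end{proof}

\section{Rays with a common core}\label{secCore}

Let $\cC^Y$ and $\cC^M$ be the rays of acceleration data for $K$ in $Y$ and in $M$. An orbit of $H_i^Y$ near which the two $i$th stationary data agree is a generator of both $C_i^Y$ and $C_i^M$. We call it a \emph{common orbit}, and identify the two generators. Chains, and matrices of maps, are compared by extending them by zero to the union of the two sets of generators.

\begin{definition}\label{dfCore}
A \emph{core} for $(\cC^Y,\cC^M)$ is a sequence of sets $\cO_i$ of common orbits such that, for all large $i$, the following hold modulo $T^i$.
\begin{enumerate}
\item[(C1)] $d^Yx=d^Mx$ for every $x\in\cO_i$.
\item[(C2)] $\kappa_i^Y$ and $\kappa_i^M$ have the same matrix, and their image lies in the span of $\cO_{i+1}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{propCore}
\begin{enumerate}
\item A pair of rays which has a core determines an isomorphism $\Theta:SH^*_Y(K)\to SH^*_M(K)$, independent of the core.
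\item Let $(\cC'^Y,\cC'^M)$ have a core, and let $(\cC^Y,\cC^M)$ have the core $(\cO_i)$. Let $(r_i^W,k_i^W):\cC'^W\to\cC^W$ be maps of rays for $W=Y,M$. Suppose that for large $i$, modulo $T^i$, we have $r_i^Y=r_i^M$ and $k_i^Y=k_i^M$ as matrices, with images in the spans of $\cO_i$ and $\cO_{i+1}$ respectively. Then the induced maps commute with the isomorphisms $\Theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a tower of complexes $p:Q_{n+1}\to Q_n$, let
\[
\holim Q_n=\Cone\Bigl(1-p:\prod Q_n\to\prod Q_n\Bigr)[-1].
\]
Since products are exact, $\holim$ preserves termwise quasi-isomorphisms. Its cohomology is unchanged if finitely many initial terms are dropped. If the maps $p$ are surjective, then $1-p$ is surjective with kernel $\varprojlim Q_n$, so $\varprojlim Q_n\to\holim Q_n$ is a quasi-isomorphism. Thus $SH^*_W(K)=H^*(\holim\tel\cC^W/T^n)$, naturally for maps of rays.

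Let $n$ be large and $i\geq n$. Let $S_{i,n}\subset C_i^W/T^n$ be the subcomplex spanned by the elements $x$ and $d^Wx$ for $x\in\cO_i$. By (C1) it is the same module for $W=Y$ and $W=M$, with the same differential $x\mapsto dx$, $dx\mapsto0$. By (C2), $\kappa_i^W$ sends all of $C_i^W/T^n$ into $S_{i+1,n}$, and its restriction to $S_{i,n}$ does not depend on $W$. Hence $S_n=\tel(S_{n,n}\to S_{n+1,n}\to\cdots)$ is a subcomplex of both truncated telescopes:
\begin{equation}\label{eqRoof}
\tel\cC^Y/T^n\ \hookleftarrow\ S_n\ \hookrightarrow\ \tel\cC^M/T^n.
\end{equation}

Both inclusions are quasi-isomorphisms. Indeed, each quotient is the telescope of a ray whose maps vanish from the $n$th on, and the cohomology of a telescope is the direct limit of the cohomologies of its terms. Reduction modulo $T^n$ sends $S_{n+1}$ into $S_n$, by the same map for both $W$. So \eqref{eqRoof} is a diagram of towers, and applying $H^*\holim$ to it defines $\Theta$.

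The termwise intersection of two cores is a core, and its tower includes into both of theirs compatibly with \eqref{eqRoof}. This completes the proof of (1). In (2), the two maps \eqref{eqTelMap} restrict to one and the same map of towers $S'_n\to S_n$.
\end{proof}

\section{Proofs of Theorems \ref{thmMain} and \ref{thmFunc}}\label{secProof}

\subsection{Matched Floer data}
Put $L_i=C(i+1)$, with $C$ as in Proposition \ref{propC0}.

\begin{definition}\label{dfMatched}
A Floer datum on $Y$ and one on $M$ are \emph{$(a,i)$-matched} if
\begin{enumerate}
\item[(M1)] the datum on $Y$ is slow on $\{h\geq a\}$;
\item[(M2)] the two data agree on $Y_{a+2L_i}$;
\item[(M3)] either both are stationary, or both are homotopies and
\[
\int_\bR\ \inf_{S^1\times(W\setminus Y_a)}\partial_sH^W\,ds\geq i\qquad\text{for }W=Y,M.
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lmSame}
Consider $(a,i)$-matched data, and a solution $u$ in either manifold with $E_{top}(u)<i$.
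\begin{enumerate}
\item For homotopies, $u$ and its asymptotic orbits lie in $Y_{a+L_i}$.
\item For stationary data, if the input of $u$ lies in $Y_{a+L_i}$, then $u$ and its asymptotic orbits lie in $\{h<a+2L_i\}$.
\end{enumerate}
In both cases $u$ is also a solution in the other manifold, and it is counted there with the same weight.
\end{lemma}

\begin{proof}
We have $E_{geo}(u)<i$, and both data are slow on $\{a\leq h\leq a+2L_i\}$ for the background of $Y$. In case (1), $u$ meets $Y_a$, since otherwise \eqref{eqEnergy} and (M3) give $E_{top}(u)\geq i$. Apply Proposition \ref{propC0} to the interval $[a,a+L_i]$. In case (2), apply it to $[a+L_i,a+2L_i]$. By (M2) the two data agree near the closure of the image of $u$. So the energy and the linearized operator, which determines the index and the sign, are the same.
\end{proof}

Fix a smooth nondecreasing $\rho:\bR\to[0,1]$ which is $0$ for $s\leq-1$ and $1$ for $s\geq1$. A homotopy is \emph{linear} if its Hamiltonian is $(1-\rho(s))H_-+\rho(s)H_+$.

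\begin{definition}\label{dfPair}
A \emph{matched pair} $\cH$ for $K$ consists of acceleration data for $K$ in $Y$ and in $M$, slow at infinity and with linear homotopies, with the following property. For some nondecreasing sequence $a_i\to\infty$, the two $i$th homotopies are $(a_i,i)$-matched for all large $i$.

A \emph{matched map} $\cH'\to\cH$ consists of a map of acceleration data on each manifold. We require that one sequence $(a_i)$ serves for both $\cH'$ and $\cH$, and that for large $i$ the homotopies defining $r_i$, and all members of the families defining $k_i$, are $(a_i,i)$-matched.
\end{definition}

Given a matched pair, let $\cO_i$ be the set of orbits of $H_i^Y$ contained in $Y_{a_i+L_i}$. For large $i$ the $i$th stationary data are $(a_i,i)$-matched, being the negative ends of the $i$th homotopies. Parts (2) and (1) of Lemma \ref{lmSame} give (C1) and (C2) respectively, so $(\cO_i)$ is a core. Thus \emph{a matched pair determines an isomorphism $\Theta(\cH)$}. Part (1) also verifies the hypothesis of Proposition \ref{propCore}(2), so \emph{matched maps commute with these isomorphisms}. It remains to produce enough pairs and maps.

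\begin{lemma}\label{lmExist}
Let $K\subset Y$ be compact. Suppose given finitely many matched pairs $\cH'$, possibly none, for compact sets containing $K$. Then there is a matched pair for $K$ which receives a matched map from each of them.
\end{lemma}

\begin{proof}
Choose a smooth $\phi:M\to[0,1]$ which vanishes exactly on $K$ and equals $1$ outside a compact set $U\subset Y$. Choose increasing compact sets $B_i\subset Y$ containing $Y_{a_i+2L_i}$, both for $a_i=i$ and for the sequence of each given pair. Let $\chi_i:M\to[0,1]$ be smooth, equal to $1$ on $B_i$, and compactly supported in $Y$. Define
\begin{equation}\label{eqHam}
h_i^Y=h_Y,\qquad h_i^M=\chi_ih_Y+(1-\chi_i)h_M,\qquad H_i^W=\phi\cdot(h_i^W+c_i)-\nu_i.
\end{equation}
Here $\nu_i>0$ decreases strictly to $0$ and is so small that $H_i'^W<-2\nu_i$ on $K$ for all the given pairs. The functions $h_i^W-h_W$ and $H_i'^W-h_W$ are bounded. So we can choose $0<c_i\to\infty$ inductively such that each of
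\begin{equation}\label{eqGaps}
H^W_{i+1}-H^W_i\qquad\text{and}\qquad H^W_i-H_i'^W
\end{equation}
has a positive lower bound on $W$ and is at least $i+1$ outside $U$. For the second difference, note that it exceeds $\nu_i$ on a neighborhood of $K$ independent of $c_i$, and that $\phi$ has a positive lower bound off this neighborhood. The $H_i^W$ are negative on $K$, have the required pointwise limits, and agree on $B_i$.

Next we perturb. If two data agree on a compact subset of $Y$, any small perturbation of one of them extends, by a cutoff, to a small perturbation of the pair that preserves the agreement. The two projections from the Baire space of such pairs are therefore open, and both members of a generic pair are generic. Perturb the pairs $(H_i^Y,H_i^M)$ successively in this way, as in (F2). We make the perturbations tend to $0$, and so small that the Hamiltonians stay negative on $K$, and the differences \eqref{eqGaps} stay positive everywhere and at least $i$ outside $U$. We also keep them within the bounds on $\eta$ in Definition \ref{dfSlow}.

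Use linear homotopies from $H_i$ to $H_{i+1}$ and from $H'_i$ to $H_i$, on each manifold. Writing $H_{i,s}$ for the latter, use for $k_i$ the family
\begin{equation}\label{eqFamily}
(1-\rho(s-\theta))\,H_{i,s+\theta}+\rho(s-\theta)\,H_{i+1,s+\theta},\qquad\theta\in\bR.
\end{equation}
It breaks as required when $\theta\to\pm\infty$. By \eqref{eqGaps} all these Hamiltonians are nondecreasing in $s$, and they satisfy (M3) once $U\subset\{h<a_i\}$. They inherit the Hamiltonian parts of (M1), (M2) and slowness at infinity from the two or four Hamiltonians being interpolated. In particular, the integral in Definition \ref{dfSlow} is at most $4\epsilon'\leq1$.

The conditions on the almost complex structures are closeness to $J_Y$ on the sets in (M1), agreement on the sets in (M2), and closeness to $J_W$ at infinity. For the new pair we impose closeness to $J_Y$ on all of $Y$, and agreement on $B_i$. These conditions are fiberwise convex. They can therefore be met for the stationary data, then for the homotopies, and then for the families, each time first on $Y$ and then on $M$. A homotopy that bounds two families is given the conditions of both. At each stage we take a generic pair, which is regular by (F2). All the data are dissipative by (F1).
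\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
By Lemma \ref{lmExist} each compact $K\subset Y$ has a matched pair $\cH_K$. Define $\Theta_\iota=\Theta(\cH_K)$. Let $K\subset K'$. The same lemma gives a matched pair $\cH$ for $K$ with matched maps
\[
\cH_K\longrightarrow\cH\longleftarrow\cH_{K'}.
\]
On both manifolds the first induces the canonical identification, so $\Theta(\cH_K)=\Theta(\cH)$. The second induces the restriction maps, which therefore intertwine $\Theta(\cH_{K'})$ with $\Theta(\cH_K)$. The same argument, applied to two pairs for one set $K$, shows that $\Theta_\iota$ is independent of the matched pair.
\end{proof}

\subsection{Functoriality}

\begin{proof}[Proof of Theorem \ref{thmFunc}]
We first prove the composition law for $X\subset Y\subset M$, with a fixed background on each. Take $\phi$, $\chi_i$, $h_i^X$ and $h_i^Y$ from the proof of Lemma \ref{lmExist} for the embedding $X\subset Y$. Choose $a_i$ increasing to $\infty$ so that $\{h_Y<a_i\}$ contains the supports of $\chi_i$ and $\chi_{i+1}$. Let $\chi'_i$ be compactly supported in $Y$ and equal to $1$ on $Y_{a_i+2L_i}$, and put $h_i^M=\chi_i'h_i^Y+(1-\chi_i')h_M$.

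Now carry out the rest of that proof on the three manifolds at once, keeping the almost complex structure of the $i$th homotopy on $Y$ close to $J_Y$ on $\{h_Y\geq a_i\}$. The resulting acceleration data form matched pairs for $X\subset Y$, for $X\subset M$, and, with the sequence $(a_i)$, for $Y\subset M$. The intersection of a core for $(\cC^X,\cC^Y)$ with a core for $(\cC^Y,\cC^M)$ is a core for all three pairs. All three isomorphisms are then induced by inclusions of a single tower $(S_n)$, and so they compose as claimed.

Next we vary the background of $M$. Given $(h_M,J_M)$ and $(h'_M,J'_M)$, there is a third background $(\psi\circ h_M,J_M)$ whose function lies below both: take $\psi\geq0$ unbounded, with $0\leq\psi'\leq1$, growing sufficiently slowly. So we may assume $h_M\leq h'_M$. By (F3) there is a dissipative homotopy $(h_s,J_s)$ between the two. In \eqref{eqHam} replace
\[
h_M\ \text{by}\ h_s,\qquad c_i\ \text{by}\ c_i+(i+1)\rho(s),\qquad\nu_i\ \text{by}\ (2-\rho(s))\nu_i.
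\]
For rapidly growing $c_i$ this defines homotopies $H^W_{i,s}$ which increase with $i$, and \eqref{eqFamily} defines families. On $M$, outside a compact set, these are translates of $h_s$ plus functions of $s$ and $\theta$. Use the corresponding translates of $J_s$ there, so that the data are dissipative. Choose the remaining almost complex structures and perturb as in Lemma \ref{lmExist}, interpolating the perturbations of the end Hamiltonians linearly as before. Conditions (M1)--(M3) hold with $a_i=i$ for large $i$. We obtain a matched map from a matched pair for the first background to one for the second. Hence $\Theta_\iota$ does not depend on the background of the target.

Finally, consider the identity embedding of $Y$. If source and target have the same background, the two members of a matched pair can be taken equal, so $\Theta_{\mathrm{id}}$ is the identity. By what was just shown, it is the identity for any two backgrounds. The composition law for $Y\subset Y\subset M$ now shows that $\Theta_\iota$ does not depend on the background of the source either.
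\end{proof}

\end{document}
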